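# A short proof of the limit law for accessible paths in the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Brunet and Shi proved that the normalised number of increasing paths across a randomly labelled hypercube converges in law to a product of two independent exponential variables. We give a short, self-contained proof that needs no second moment of the path count, no generating function and no fixed-point equation. The proof works whenever the expected number of paths tends to infinity, which is the exact range in which the limit law holds.

## 1. Introduction

Identify the hypercube with the set of subsets of $[n]=\{1,\dots,n\}$. A *path* adds one element at each step. Give $\emptyset$ the label $x\in[0,1)$, give $[n]$ the label $1$, and give the other (*inner*) vertices independent uniform labels in $[0,1]$. A path is *open*, or *accessible*, if its labels increase. Let $\Theta$ be the number of open paths from $\emptyset$ to $[n]$. Its mean is
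$$\mu=n(1-x)^{n-1}.$$
Throughout, $\xi$ and $\xi'$ are independent standard exponential variables.

**Known results.** Hegarty and Martinsson [4] showed that the threshold for the existence of an open path is $x=(\ln n)/n$. They also showed that, below the threshold, $\mathbb E\Theta^2\sim4\mu^2$ and $\Theta$ is of order $\mu$ in probability. The main theorem of Berestycki, Brunet and Shi [2, Theorem 2] states that
$$\Theta/n\Rightarrow e^{-X}\xi\xi'\qquad\text{when }x=X/n\text{ with }X\ge0\text{ fixed.}$$

Their proof, the only one I know of, conditions on the first and last $k$ levels of the cube. It then has four stages:

1. The conditional variance is bounded using the sharp second moment from [4], which rests on estimates for the number of permutations with a given number of components.
2. The conditional mean is approximately factorised.
3. Each factor is compared with a tree, through a pruning procedure and a recursion for Laplace transforms.
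4. The limiting recursion is shown to converge to its fixed point.

Analogous theorems for edge-weighted cubes were proved by Kistler, Schertzer and Schmidt [5] and by Eide, Gösgens and Prałat [3]. They follow a similar plan, with pair-overlap estimates and the Chen–Stein method.

**What is new.** We give a different and much shorter proof, of a slightly stronger statement.

> **Theorem.** Let $x=x_n\in[0,1)$ be any sequence for which $\mu\to\infty$. Then $\Theta/\mu\Rightarrow\xi\xi'$.

For $x=X/n$ we have $\mu/n\to e^{-X}$, so this contains the theorem of [2]. No result from [2] or [4] is used.

The idea is to cut the cube by label rather than by level. Let $A$ count the open paths starting at $\emptyset$ whose labels are within about $t/n$ of $x$. Let $B$ count those ending at $[n]$ whose labels are within about $t/n$ of $1$. A direct count shows that $A$ and $B$ are asymptotically independent and geometric.

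We then show that $\Theta/\mu$ is close to $e^{-2t}AB$. Biasing the labels by $\Theta$ plants an open path, while biasing them by $AB$ plants only the two ends of that path. It therefore suffices to check that the middle of one planted path has little effect, and this is a first moment computation.

Planting by size-biasing is a standard device [1, 6], and the geometric law is the classical law of the Yule process. That each corner contributes one exponential factor is the insight of [2]. Splitting one path into detours from another is used in [4]. Summing over detours conditionally on the weights along one path is in the spirit of Martinsson [7].

## 2. Notation

Put $q=1-x$. Since $\mu=nq^{n-1}\to\infty$, we have $q\to1$. Apply the map $y\mapsto(y-x)/q$ to all labels and call the resulting labelling $\omega$. Then $\omega(\emptyset)=0$ and $\omega([n])=1$. The inner labels are independent, have density $q$ on $[0,1]$, and are otherwise negative. We use the following fact repeatedly.

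> **(F)** The labels of $k$ given inner vertices lie in a given subinterval of $[0,1]$ of length $\ell$, in a given order, with probability $(q\ell)^k/k!$. Conditionally on this event, they form a sorted uniform sample from that interval, and the other labels are unaffected.

Fix $t\ge1$, take $n>2t$, and put $s=t/n$. A label is *low* if it lies in $[0,s]$ and *high* if it lies in $[1-s,1]$.

A *head* is an open path starting at $\emptyset$ with all labels low. A *tail* is an open path ending at $[n]$ with all labels high. Paths of length zero are included. Let $A$ and $B$ be the numbers of heads and tails, and set
$$Z=\Theta/\mu,\qquad Y=e^{-2t}AB.$$
A head and a tail never share a vertex, so (F) gives
$$\mathbb EY\le e^{-2t}\sum_{i,j\ge0}n^{i+j}\frac{s^{i+j}}{i!\,j!}=1=\mathbb EZ.\tag{1}$$

Unless stated otherwise, limits are taken as $n\to\infty$ with $t$ fixed. The letter $C$ denotes absolute constants. We write $(n)_k=n(n-1)\cdots(n-k+1)$, $z_+=\max(z,0)$ and $\psi(z)=\min(z_+,1)$.

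## 3. The two corners

**Lemma 1.** *We have $(A,B)\Rightarrow(G_t,G_t')$, where $G_t$ and $G_t'$ are independent, each with law*
$$\mathbb P(G_t=k+1)=e^{-t}(1-e^{-t})^k,\qquad k\ge0.$$

*Proof.* Fix $k$. Consider sequences of vertices $a_0=\emptyset,a_1,\dots,a_k$ in which each $a_r$, $r\ge1$, is obtained from an earlier term (its parent) by adding an element that lies in no earlier term. There are $k!\,(n)_k$ such sequences. The new element of $a_r$ lies only in $a_r$ and its descendants. Hence the only edges of the cube between terms join a parent to a child, and the terms span a tree.

For each such sequence, consider the event that

- (i) $0<\omega(a_1)<\dots<\omega(a_k)\le s$, and
- (ii) for every $r\ge0$, no upper neighbour of $a_r$ outside the sequence has its label in $(\omega(a_r),s]$.

On this event the heads are exactly the $k+1$ paths from $\emptyset$ in the tree, and the sequence lists their endpoints in order of label. So these events are disjoint, and each implies $A=k+1$.

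Condition on labels $y_r=\omega(a_r)$ satisfying (i), with $y_0=0$. For each $r$, condition (ii) imposes at most $n$ constraints, each of probability at least $1-s+y_r$. Constraints on different vertices are independent. Constraints on the same vertex are nested, so their joint probability is at least the product of their probabilities. Thus (ii) has conditional probability at least $\prod_{r=0}^k(1-s+y_r)^n$. Integrating over $0<y_1<\dots<y_k<s$ and summing over sequences gives
$$\mathbb P(A=k+1)\ge(n)_k\,q^k(1-s)^n\Big(\int_0^s(1-s+y)^n\,dy\Big)^k\longrightarrow e^{-t}(1-e^{-t})^k.$$
These limits sum to $1$ over $k$, so $A\Rightarrow G_t$.

Complementing the vertices and reflecting the labels in $[0,1]$ shows that $B$ has the same law as $A$. Every initial segment of a head is a head, so the event $\{A=k+1\}$ depends only on vertices of size at most $k+1$. Likewise $\{B=l+1\}$ depends only on vertices of size at least $n-l-1$. These two events are therefore independent for large $n$. ∎

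## 4. Two plantings

The *spine* is the path $v_0,\dots,v_n$ with $v_i=\{1,\dots,i\}$. Let $U_1<\dots<U_{n-1}$ be a sorted uniform sample from $[0,1]$, independent of $\omega$, and put $U_0=0$ and $U_n=1$. Let $I$ and $J$ be the numbers of low and high values among $U_1,\dots,U_{n-1}$. The *middle* of the spine is
$$M=\{v_i: I<i<n-J\}.$$
Define two modifications of $\omega$:

- $\omega^*$ gives every spine vertex $v_i$ the label $U_i$;
- $\omega^\circ$ does so only for the spine vertices outside $M$.

All other labels are those of $\omega$. In particular, $\omega^*$ and $\omega^\circ$ agree outside $M$.

**Lemma 2.** *Let $g$ be a measurable $[0,1]$-valued function of the labelling that is invariant under permutations of $[n]$. Then, uniformly in $g$,*
$$\mathbb E[Zg(\omega)]=\mathbb Eg(\omega^*),\qquad \mathbb E[Yg(\omega)]\ge\mathbb Eg(\omega^\circ)-o(1).$$

*Proof.* Write $\Theta$ as a sum of indicators. By symmetry and (F),
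$$\mathbb E[\Theta g(\omega)]=\mu\,\mathbb E[g(\omega)\mid\text{the spine is open}]=\mu\,\mathbb Eg(\omega^*).$$

The product $AB$ counts pairs (head, tail). For $i+j<n$, the pair of paths $(v_0,\dots,v_i)$, $(v_{n-j},\dots,v_n)$ has $(n)_{i+j}$ images under permutations of $[n]$. By (F), this pair is a (head, tail) pair with probability $(qs)^{i+j}/(i!\,j!)$. Conditionally on that event, $\omega$ has the law of $\omega^\circ$ given $I=i$, $J=j$. Keeping only these pairs and their images, we get
$$\mathbb E[Yg(\omega)]\ge\sum_{i+j<n}c_{ij}\,\mathbb E[g(\omega^\circ)\mid I=i,J=j],\qquad c_{ij}=e^{-2t}\frac{(n)_{i+j}(qs)^{i+j}}{i!\,j!}.$$
The sum would equal $\mathbb Eg(\omega^\circ)$ if $c_{ij}$ were replaced by
$$p_{ij}=\mathbb P(I=i,J=j)=\frac{(n-1)_{i+j}\,s^{i+j}}{i!\,j!}(1-2s)^{n-1-i-j}.$$
So the loss is at most $\sum(p_{ij}-c_{ij})_+=1-\sum\min(p_{ij},c_{ij})$. Both $p_{ij}$ and $c_{ij}$ tend to $e^{-2t}t^{i+j}/(i!\,j!)$, and these limits sum to $1$. By Fatou's lemma the loss tends to $0$. ∎

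## 5. The middle of the spine has little effect

Write $Y^*,Z^*$ and $Y^\circ,Z^\circ$ for the values of $Y,Z$ in the labellings $\omega^*$ and $\omega^\circ$.

**Lemma 3.** $\mathbb P(Y^\circ>Y^*)\to0$.

*Proof.* If $Y^\circ>Y^*$, then some head or tail of $\omega^\circ$ visits $M$. Suppose a head visits $v_l\in M$, and let $v_i$ be its last vertex among $v_0,\dots,v_I$. Its next $m=l-i$ vertices carry their original $\omega$-labels, which must be low and increasing.

Given $U$, for fixed $i$ and $l$ such a path from $v_i$ to $v_l$ exists with probability at most $m!\cdot s^m/m!=s^m$, by (F). Tails are symmetric. Hence
$$\mathbb P(Y^\circ>Y^*)\le2\,\mathbb E(I+1)\sum_{m\ge1}s^m\le\frac{2(t+1)s}{1-s}\to0.\qquad∎$$

**Lemma 4.** $\limsup_n\mathbb E\,\psi(Z^*-Z^\circ)\le C/t$.

*Proof.* Let $D$ be the number of paths from $\emptyset$ to $[n]$ that are open in $\omega^*$ and visit $M$. Then $Z^*-Z^\circ\le D/\mu$.

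*Step 1: detours.* Every path from $\emptyset$ to $[n]$ consists of spine edges and *detours*. A detour goes from some $v_i$ to some $v_j$, has length $m=j-i\ge2$, and avoids the spine in between. There are at most $m!$ detours from $v_i$ to $v_j$. By (F), given $U$, the expected number of them that are open in $\omega^*$ is at most
$$w_{ij}=m\,\big(q(U_j-U_i)\big)^{m-1}.$$
Distinct detours of one path have disjoint interiors. So, given $U$, the expected number of open paths whose detours have a prescribed set $\mathcal S$ of endpoint pairs is at most $\prod_{(i,j)\in\mathcal S}w_{ij}$.

Put $d=n-m$. Call the pair $(i,j)$ *short* if $m\le n/2$ and *long* otherwise. Define
$$S=\sum_{(i,j)\text{ short}}w_{ij},\qquad R=\sum_{(i,j)\text{ long},\ d>t/2}w_{ij}.$$
A path has at most one long detour. If the path visits $M$, that detour has $i>I$ or $n-j>J$, and so $d=i+(n-j)>\min(I,J)$. Summing over $\mathcal S$, we find that on the event $\{\min(I,J)\ge t/2\}$,
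$$\mathbb E[D\mid U]\le(1+R)\prod_{(i,j)\text{ short}}(1+w_{ij})\le(1+R)\,e^S.\tag{2}$$

*Step 2: the means of $S$ and $R$.* For $m<n$, the difference $U_j-U_i$ has the $\mathrm{Beta}(m,n-m)$ law. Therefore
$$\mathbb Ew_{ij}=mq^{m-1}\prod_{l=0}^{m-2}\frac{m+l}{n+l}\le\frac{m^2}{n}\,q^{m-1}\exp\Big(-\frac{(m-2)d}{2n}\Big).$$
Here the factor with $l=0$ equals $m/n$, and each other factor equals $1-d/(n+l)\le e^{-d/(2n)}$.

A short pair has $d\ge n/2$, and there are at most $n$ pairs for each $m$. Hence
$$\mathbb ES\le\sum_{m\ge2}m^2e^{-(m-2)/4}\le C.\tag{3}$$

A long pair has $(m-2)d/(2n)\ge d/4-1/2$. Also $m^2q^{m-1}/n\le\mu q^{-d}\le\mu e^{d/20}$ for large $n$, because $q\to1$. There are $d+1$ pairs for each $d$. Hence, for large $n$,
$$\mathbb ER\le2\mu\sum_{d>t/2}(d+1)e^{-d/5}\le C\mu\,e^{-t/12}.\tag{4}$$

*Step 3: conclusion.* The variables $I$, $J$ and $S$ are functions of $U$. Use (2) when $\min(I,J)\ge t/2$ and $S\le t/24$, and use $\psi\le1$ otherwise. This gives
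$$\mathbb E\,\psi(D/\mu)\le2\,\mathbb P(I<t/2)+\mathbb P(S>t/24)+e^{t/24}\,\frac{1+\mathbb ER}{\mu}.$$
Since $I\sim\mathrm{Bin}(n-1,t/n)$, Chebyshev's inequality bounds the first term by $8/t+o(1)$. By (3) and Markov's inequality, the second is at most $C/t$. By (4) and $\mu\to\infty$, the third is at most $Ce^{-t/24}+o(1)$. ∎

## 6. Proof of the theorem

Put $\Delta=Z-Y$ and apply Lemma 2 to $g=\psi(\Delta)$. The function $\psi$ is nondecreasing, takes values in $[0,1]$, and satisfies $\psi(a)-\psi(b)\le\psi(a-b)$. Together with Lemmas 3 and 4, this yields
$$\begin{aligned}
\mathbb E[\Delta\,\psi(\Delta)]&\le\mathbb E\big[\psi(Z^*-Y^*)-\psi(Z^\circ-Y^\circ)\big]+o(1)\\
&\le\mathbb E\,\psi(Z^*-Z^\circ)+\mathbb P(Y^\circ>Y^*)+o(1)\\
&\le C/t+o(1).
\end{aligned}$$
For $0<\delta\le1$ and all real $z$ we have $z_+\le\delta+z\psi(z)/\delta$. By (1), $\mathbb E\Delta\ge0$, so $\mathbb E|\Delta|\le2\,\mathbb E\Delta_+$. Taking $\delta=t^{-1/2}$, we obtain
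$$\limsup_{n\to\infty}\ \mathbb E\Big|\frac\Theta\mu-e^{-2t}AB\Big|\le\frac C{\sqrt t}.\tag{5}$$

Let $f$ be bounded and $1$-Lipschitz. By (5) and Lemma 1,
$$\limsup_{n\to\infty}\big|\mathbb Ef(\Theta/\mu)-\mathbb Ef(e^{-t}G_t\cdot e^{-t}G_t')\big|\le\frac C{\sqrt t}.$$
Now let $t\to\infty$. For $y\ge0$,
$$\mathbb P(e^{-t}G_t>y)=(1-e^{-t})^{\lfloor ye^t\rfloor}\to e^{-y},$$
so $(e^{-t}G_t,e^{-t}G_t')\Rightarrow(\xi,\xi')$. Hence $\mathbb Ef(\Theta/\mu)\to\mathbb Ef(\xi\xi')$, which proves the theorem. ∎

## 7. Remarks

**The hypothesis is necessary.** Suppose $\mu\le K$ along a subsequence. Along it, $\Theta/\mu$ never lies in $(0,1/K)$, whereas $\xi\xi'$ does so with positive probability. Thus $\Theta/\mu\Rightarrow\xi\xi'$ if and only if $\mu\to\infty$.

**The threshold follows.** If $x=(\ln n-h_n)/n\ge0$ with $h_n\to\infty$, then $\mu\sim e^{h_n}\to\infty$. Since $0<\xi\xi'<\infty$ almost surely, the theorem shows that $\mathbb P(\Theta\ge1)\to1$ and that $\Theta$ is of order $\mu$ in probability. This recovers the existence half of [4, Theorem 1.2], as well as [4, Corollary 1.4].
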